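# A finite complete presentation of the shifted plactic monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Serrano proved that the shifted plactic monoid is presented by eight families of quartic relations. We show that in every finite rank $n$ it has a finite *complete* presentation. The generators are the strictly decreasing words, and every left-hand side has at most $4n^2$ generators. We also show that the monoid is biautomatic over its original generators and satisfies a nontrivial identity. The main tool is a cancellation theorem that cuts a relation at a long block of columns.

## 1. Introduction

Fix $n\ge2$ and $A=\{1<\dots<n\}$. For $u,v\in A^*$, write $u\equiv v$ if $u$ and $v$ have the same tableau under Haiman's mixed insertion [H1], and $u\sim v$ if they are Knuth equivalent. Serrano's main theorem [Se, Theorem 1.4] says that $\equiv$ is the congruence generated by

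1. $abdc\equiv adbc$ for $a\le b\le c<d$;
2. $acdb\equiv acbd$ for $a\le b<c\le d$;
3. $dacb\equiv adcb$ for $a\le b<c<d$;
4. $badc\equiv bdac$ for $a<b\le c<d$;
5. $cbda\equiv cdba$ for $a<b<c\le d$;
6. $dbca\equiv bdca$ for $a<b\le c<d$;
7. $bcda\equiv bcad$ for $a<b\le c\le d$;
8. $cadb\equiv cdab$ for $a\le b<c\le d$.

Thus the shifted plactic monoid $\mathbf S_n=A^*/{\equiv}$ is finitely presented. It maps onto the plactic monoid $\mathbf P_n=A^*/{\sim}$.

### Previous results

Estupiñán-Salamanca and Pechenik characterized the shifted plactic monoid by a universal property [EP1]. They also gave a jeu de taquin that computes mixed insertion, and solved a problem of Cho [Ch] on skew plactic Schur $P$-functions [EP2]. That jeu de taquin is not confluent.

For unshifted monoids, much stronger presentation theorems are known. Cain, Gray and Malheiro [CGM1] proved that $\mathbf P_n$ has a finite complete (terminating and confluent) rewriting system and is biautomatic; see also [BCCL] for the first statement. They extended both results to types $B$, $C$, $D$ and $G_2$ [CGM2], and Hage [Hg] independently obtained the rewriting system in type $C$. Johnson and Kambites [JK] proved that $\mathbf P_n$ satisfies a nontrivial identity.

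To my knowledge, none of these three properties was known for $\mathbf S_n$ in general rank. We prove all three.

### New results

A *column* is a nonempty strictly decreasing word, and its *height* is its number of letters. Let $\Sigma$ be the set of the $2^n-1$ columns. A word in $\Sigma^*$ spells a word in $A^*$, and we apply $\equiv$ and all tableau notation to it accordingly. We write $|w|$ for the number of letters of $w$.

Fix any total order on $\Sigma$ in which taller columns are smaller. Order $\Sigma^*$ first by the number of letters, and then lexicographically **from the right**. This is a well-order compatible with concatenation.

Call $w\in\Sigma^*$ *normal* if it is least in its $\equiv$-class, and write $\operatorname{nf}(w)$ for the normal word equivalent to $w$. Factors of normal words are normal. An *obstruction* is a non-normal word whose proper factors are all normal.

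**Theorem A.** *Every obstruction has at most $4n^2$ columns. Hence the rules $w\to\operatorname{nf}(w)$, with $w$ an obstruction, form a finite, effectively computable, complete rewriting system for $\mathbf S_n$.*

The standard consequences of a finite complete system [SOK, An] follow, as in [CGM1].

**Corollary.** *$\mathbf S_n$ has finite derivation type, so the relations among Serrano's relations are finitely generated. It is of type left and right $\mathrm{FP}_\infty$. Its monoid algebra over any field has a finite Gröbner–Shirshov basis on the generators $\Sigma$.*

**Theorem B.** *$\mathbf S_n$ is biautomatic over $A$. Precisely, some regular language $L\subseteq A^*$ contains exactly one word of each class, and for every $a\in A$ the relations*
$$\{(u,v)\in L^2: ua\equiv v\},\qquad \{(u,v)\in L^2: au\equiv v\}$$
*are recognized by synchronous finite automata, with padding on either side.*

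**Theorem C.**

(a) *If the mixed insertion tableau of $x\in A^*$ has at least $n-1$ rows, then $u\sim v$ implies $xu\equiv xv$.*

(b) *If $\mathbf P_n$ satisfies an identity $U=V$ in variables $X_1,\dots,X_k$, then $\mathbf S_n$ satisfies*
$$(X_1\cdots X_k)^{2n-1}U=(X_1\cdots X_k)^{2n-1}V.$$
*In particular, $\mathbf S_n$ satisfies a nontrivial identity.*

Column generators and the use of transducers come from [CGM1]. The rewriting argument there does not carry over. Section 7 shows that two-column rules never suffice for $\mathbf S_n$, and that the order used in [CGM1] has infinitely many obstructions already for $n=2$. Our substitute is Proposition 6, whose proof is in the spirit of Haiman's dual equivalence [H2].

## 2. Recording tableaux

Let $Q(w)$ be the mixed recording tableau of $w\in A^*$ and $\lambda(w)$ its shape. This is a strict partition with at most $n$ parts, which we pad with zeros. The *rows of $w$* are the rows of $\lambda(w)$. Row $i$ consists of the cells $(i,j)$ with $i\le j<i+\lambda_i(w)$, and we call $j$ the *abscissa* of the cell.

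The *row sequence of $y$ over $x$* lists the rows in which the successive letters of $y$ are recorded in $Q(xy)$. It depends only on $y$ and the class of $x$.

We use the following known facts. Numbers refer to the arXiv version of [Se]. Rectification means rectification by shifted jeu de taquin, which is independent of the order of slides [Sa, Wo].

- **(F1)** A class of shape $\lambda$ contains exactly one word with each standard shifted recording tableau of shape $\lambda$ [H1; Se, §1].
- **(F2)** $Q(w)$ is the rectification of the ordinary RSK recording tableau of $w$, viewed as a skew shifted tableau [Se, Theorem 2.26].
- **(F3)** For $a\in A$, one obtains $Q(w)$ from $Q(aw)$ by deleting the entry $1$, sliding into its cell, and subtracting $1$ from every entry [Se, Proposition 2.23 and Lemma 3.9]. In particular, the shape of a factor of $w$ is contained in $\lambda(w)$.
- **(F4)** If $a,b\in A$, $au\equiv bv$ and $\lambda(u)=\lambda(v)$, then $a=b$ and $u\equiv v$. Indeed, let $\mathcal P_\nu$ be the sum of all classes of shape $\nu$. By [Se, Theorem 1.14], $\mathcal P_{(1)}\mathcal P_\nu=\sum_\lambda\mathcal P_\lambda$, summed over the shapes obtained by adding one cell to $\nu$. Every class in this sum has coefficient one.
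- **(F5)** If $w$ has ordinary RSK shape $\mu$, then $s_\mu$ has positive coefficient in the Schur expansion of the Schur $P$-function $P_{\lambda(w)}$ [Se, Corollary 1.21].

### The local rule

We need (F3) in the local form familiar from Fomin's growth diagrams. Given $a\in A$ and a word $u$, call $\lambda(u)$ the *small shape* and $\lambda(au)$ the *large shape*. They differ by one cell, the *hole*.

Append a letter $b$ to $u$. The slide in $Q(aub)$ is the slide in $Q(au)$, followed by one more step if the largest entry lies immediately right of or below the hole. So there are two possibilities.

- The letter $b$ adds the same cell to both shapes, and the hole stays.
- The letter $b$ adds the hole to the small shape. It adds the cell immediately right of or below the hole to the large shape, and the hole *moves right* or *moves down* to that cell.

This has three consequences.

- **(L1)** The hole moves if and only if $b$ is recorded, in the small shape, in the row of the hole.
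- **(L2)** A hole in row $h$ moves down if and only if $b$ is recorded in row $h+1$ of the large shape, and rows $h$ and $h+1$ of that shape then differ in length by exactly one.
- **(L3)** The letter $b$ is recorded in the same row of both shapes unless the hole moves down. In that case it is one row lower in the large shape.

### Descents

An entry $p$ of a standard tableau is a *descent* if $p+1$ lies in a strictly lower row.

**Lemma 1.** *Let $w=w_1\cdots w_N\in A^*$.*

(a) *If $p$ is a descent of $Q(w)$, then $w_p>w_{p+1}$.*

(b) *If $w_p>w_{p+1}$ and $p+1$ has abscissa greater than $n$ in $Q(w)$, then $p$ is a descent of $Q(w)$.*

*Proof.* The RSK recording tableau has at most $n$ rows, and its descents are the $p$ with $w_p>w_{p+1}$. Rectify it as in (F2).

A slide acts on the pair $p,p+1$ either trivially or as a slide of a two-cell tableau. With one exception, such a two-cell slide is an ordinary jeu de taquin slide, and so does not change whether $p$ is a descent. In the exception, $p,p+1$ move from $(i,i+1),(i+1,i+1)$ to $(i,i),(i,i+1)$. This destroys a descent and leaves $p+1$ at abscissa $i+1\le n$. Later slides never increase abscissae. Both claims follow. ∎

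**Lemma 2.** *Let $x$ be a word and $c$ a column.*

(a) *For every $i$, $\lambda_i(xc)\le\max\{\lambda_i(x)+1,\ n-i+1\}$.*

(b) *If $\lambda_r(x)\ge n$, then the letters of $c$ recorded in rows $\le r$ form a prefix of $c$, and their rows strictly increase.*

*Proof.* Suppose a letter of $c$, other than the first, is recorded at abscissa greater than $n$. By Lemma 1(b), the preceding letter is recorded in a strictly higher row. Its cell is the last in that row at this moment, so it also has abscissa greater than $n$. Hence the letters recorded at abscissa greater than $n$ form a prefix of $c$ with strictly increasing rows.

It follows that if a row receives two or more cells, they all have abscissa at most $n$. This gives (a). In (b), every cell added to a row $\le r$ has abscissa greater than $n$. ∎

## 3. Cutting a relation

Let $r\ge1$. A word $x$ is an *$r$-base* if it has exactly $r$ rows and $\lambda_r(x)\ge n$.

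A word $y=c_1\cdots c_t\in\Sigma^*$ is *$r$-steady over $x$* if, for each $j$, the row sequence of $c_j$ over $xc_1\cdots c_{j-1}$ is $1,2,\dots,r$ followed by zero or more rows greater than $r$.

**Lemma 3.** *Let $\nu=\lambda(u)$, and append to $u$ letters with row sequence $1,2,\dots,r$. If the hole $\lambda(au)/\lambda(u)$ moves down from row $i$ during this process, then $\nu_k-\nu_{k+1}=1$ for all $i\le k\le r$.*

*Proof.* Suppose the hole moves down from row $k$. By (L1) this happens at the $k$-th letter. Afterwards rows $k$ and $k+1$ of the large shape have lengths $\nu_k+1$ and $\nu_{k+1}+1$. So $\nu_k-\nu_{k+1}=1$ by (L2).

If $k<r$, the next letter moves the hole again, by (L1). It cannot move right, because rows $k$ and $k+1$ of the large shape would then have equal length. So it moves down, and we repeat the argument. ∎

**Lemma 4 (transfer).** *Let $x'$ be a suffix of $x$, and suppose both are $r$-bases. Then $y\in\Sigma^*$ is $r$-steady over $x$ if and only if it is $r$-steady over $x'$. In that case its two row sequences are equal.*

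*Proof.* Suppose $y$ is $r$-steady over some $r$-base. After $j\ge0$ columns, row $r$ has length at least $n+j$. By Lemma 2(a) and induction, row $r+1$ has length at most $n+j-2$. Thus
$$\text{rows $r$ and $r+1$ differ in length by at least 2 before and after each column.}\tag{$*$}$$

Every suffix between $x'$ and $x$ is an $r$-base, so we may assume $x=ax'$ with $a\in A$. The hole starts in a row $i\le r$. By (L3), it suffices to show that it never moves down when $y$ is steady over either word.

If $y$ is steady over $x'$, a first downward move contradicts $(*)$, by Lemma 3 with $k=r$.

Now let $y$ be steady over $x$, and suppose the first downward move occurs during the column $c$. Let $\nu$ be the large shape just before $c$. Removing the hole leaves a strict partition whose row $i$ is nonempty, so $\nu_i-\nu_{i+1}\ge2$.

When a letter of $c$ is recorded in row $i+1$, row $i$ has already received its one cell from $c$. If $i<r$, the two rows then differ by $\nu_i-\nu_{i+1}\ge2$. If $i=r$, they differ by at least as much as at the end of $c$, which is at least $2$ by $(*)$. Both cases contradict (L2). ∎

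**Lemma 5.**

(a) *If the RSK shape $\mu$ of $w$ has exactly $r$ rows, then $\lambda_r(w)\ge\mu_r-r+1$.*

(b) *If $x$ has at most $r$ rows and $B$ has row sequence $(1,2,\dots,r)^{2n}$ over $x$, then $B$ and $xB$ are $r$-bases.*

*Proof.* (a) Put $\lambda=\lambda(w)$ and let $\ell$ be its number of parts. By (F5), $s_\mu(t_1,\dots,t_r)$ occurs in $P_\lambda(t_1,\dots,t_r)$. In particular $\ell\le r$.

Schur's formula [Ma, III.(2.2) at $t=-1$] says that $P_\lambda\prod_{i<j}(t_i-t_j)$ is $1/(r-\ell)!$ times the antisymmetrization of
$$t^\lambda\prod_{i\le\ell,\ i<j\le r}(t_i+t_j)\prod_{\ell<i<j\le r}(t_i-t_j).$$
This polynomial has degree at most $\lambda_r+r-1$ in $t_r$. So every monomial of its antisymmetrization has some exponent at most $\lambda_r+r-1$. The monomial $\prod_i t_i^{\mu_i+r-i}$ occurs there, and its least exponent is $\mu_r$.

(b) By repeated use of (F3), $Q(B)$ is the rectification of the part of $Q(xB)$ that records $B$. After renumbering, row $i$ of this skew tableau is $i,i+r,i+2r,\dots$.

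Slide row $r$ left until it starts at abscissa $r$, then do the same with row $r-1$, and so on. Each slide is horizontal, since the $k$-th entry of a row is smaller than the $k$-th and later entries of the next row. The result is an ordinary rectangular tableau, namely the RSK recording tableau of $w=(r\cdots21)^{2n}$.

Hence $\lambda(B)=\lambda(w)$ by (F2), and (a) gives $\lambda_r(B)\ge2n-r+1\ge n$. Finally, $\lambda(B)\subseteq\lambda(xB)$, and $xB$ has $r$ rows. ∎

A *cut of level $r$ and depth $t$* of $w\in\Sigma^*$ is a factorization $w=xBy$ in $\Sigma^*$ such that:

- $x$ has at most $r$ rows;
- $B$ consists of $2n$ columns of height $r$ and has row sequence $(1,\dots,r)^{2n}$ over $x$;
- $y$ consists of $t$ columns and is $r$-steady over $xB$.

The monoid $\mathbf S_n$ is not cancellative, but relations can be split at cuts.

**Proposition 6 (cancellation).** *Let $xBy$ and $\tilde x\tilde B\tilde y$ be cuts of the same level and depth. If $xBy\equiv\tilde x\tilde B\tilde y$, then $x\equiv\tilde x$ and $By\equiv\tilde B\tilde y$.*

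*Proof.* Let $r$ be the level, $t$ the depth, and $\lambda$ the common shape. Both $x$ and $\tilde x$ have shape $(\lambda_i-t-2n)_{i\le r}$. Regard them as words in $A^*$. By (F1), we may replace $\tilde x$ by an equivalent word so that $Q(\tilde x)=Q(x)$. This does not change the row sequence of $\tilde B\tilde y$, and now $Q(xB)=Q(\tilde x\tilde B)$.

For $0\le k\le|x|$, let $x_k$ and $\tilde x_k$ be obtained by deleting the first $k$ letters. By (F3), $\lambda(x_kB)=\lambda(\tilde x_k\tilde B)$. These two words are $r$-bases, by Lemma 5(b) and containment of shapes. Lemma 4 therefore gives the vector equality
$$\lambda(x_kBy)=\lambda(x_kB)+\lambda-\lambda(xB)=\lambda(\tilde x_k\tilde B\tilde y).$$
Apply (F4) successively for $k=1,\dots,|x|$. It shows that $x$ and the modified $\tilde x$ agree letter by letter, and that $By\equiv\tilde B\tilde y$. ∎

## 4. Proof of Theorem A

Call $w\in\Sigma^*$ *tame* if the following two conditions hold for every prefix $xc$ with $c\in\Sigma$, and every $r\ge0$ such that $r=0$ or $\lambda_r(x)\ge n$.

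- The row sequence of $c$ over $x$ is $1,\dots,r$ followed by zero or more rows greater than $r$.
- If $\lambda_{r+1}(xc)>0$, then $r+1$ occurs in this sequence.

**Lemma 7.** *Normal words are tame.*

*Proof.* Let $xc$ be normal, with $r$ as above. By Lemma 2(b), it suffices to show that $c$ adds a cell to every row $i\le r+1$ with $\lambda_i(xc)>0$. Suppose it misses such a row $i$.

By Lemma 2(b), $c=c'c''$, where $c'$ is recorded in distinct rows less than $i$, and $c''$ is recorded in rows greater than $i$. Either factor may be empty, and $|c'|<i$.

Put $\nu=\lambda(xc')$, so that $\nu_i>0$. Let $k\ge i$ be least such that the last cell of row $k$ is a removable corner of $\nu$. Then $\nu_i,\dots,\nu_k$ are consecutive integers. Since $c''$ adds nothing to row $i$, strictness shows that it adds nothing to rows $i,\dots,k$.

We can remove from $\nu$ the last cells of rows $k,k-1,\dots,1$ in that order, keeping a strict partition at each step. By (F1), $xc'\equiv zd$ for some words $z,d\in A^*$, where $d$ has row sequence $1,\dots,k$ over $z$.

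The row sequence of $c''$ over $zd$ is the same as over $xc'$, so it uses only rows greater than $k$. By Lemma 1(a), $d$ is strictly decreasing, and its last letter exceeds the first letter of $c''$ if there is one. Thus $dc''$ is a column of height $k+|c''|>|c|$.

Spelling $z$ by one-letter columns, we obtain a word $z\cdot(dc'')\in\Sigma^*$ that is equivalent to $xc$ and smaller. This contradicts normality. ∎

**Lemma 8.** *A tame word $w$ of shape $\lambda$ has at most $\lambda_1$ columns. If $r\ge1$ and $\lambda_{r+1}\le t\le\lambda_r-3n$, then $w$ has a cut $xBy$ of level $r$ and depth $t$, with $x$ nonempty.*

*Proof.* Tameness with $r=0$ says that every column adds a cell to row $1$. This proves the first claim.

By Lemma 2(a), deleting the last column of a word whose row $r$ is longer than $n$ shortens that row by at most one. So we can delete the last $t+2n$ columns of $w$, and the remaining prefix $x$ has $\lambda_r(x)\ge n$. Write $w=xBy$, where $B$ has $2n$ columns. By tameness, $By$ is $r$-steady over $x$.

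If $xB$ had more than $r$ rows, each column of $y$ would add a cell to row $r+1$. This would give $\lambda_{r+1}\ge t+1$, which is false. So $xB$ has $r$ rows, and $xBy$ is a cut. ∎

**Lemma 9.** *Let $u$ be tame of shape $\kappa$, with $\kappa_r-\kappa_{r+1}\ge4n$. Then $u$ has a cut $xBy$ of level $r$ and depth $\kappa_{r+1}+n-1$, with $x$ nonempty.*

*Suppose also that a column $c$ is $r$-steady over $u$, and that $v\equiv uc$ is tame. Then $v=\tilde xz$ in $\Sigma^*$, where $\tilde x\equiv x$ and $z\equiv Byc$.*

*Proof.* The first claim follows from Lemma 8. Put $s=\kappa_{r+1}+n$. Then $xB(yc)$ is a cut of $uc$ of level $r$ and depth $s$.

The shape $\lambda$ of $uc$ satisfies $\lambda_{r+1}\le s$ by Lemma 2(a), and $s\le\lambda_r-3n$ by hypothesis. So $v$ also has a cut of level $r$ and depth $s$, by Lemma 8. Apply Proposition 6. ∎

*Proof of Theorem A.* Suppose $w=uc$, with $c\in\Sigma$, is an obstruction with more than $4n^2$ columns. The word $u$ is normal, hence tame, so its shape $\kappa$ has $\kappa_1\ge4n^2$. Since $\kappa_{n+1}=0$, some $r$ satisfies $\kappa_r-\kappa_{r+1}\ge4n$. Take the cut $u=xBy$ of Lemma 9.

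Since $x$ is nonempty, $Byc$ is a proper factor of $w$. It is therefore normal, and hence tame. By Lemma 5(b), $B$ is an $r$-base, so tameness shows that $yc$ is $r$-steady over $B$. By Lemma 4, $yc$ is $r$-steady over $xB$. In particular, $c$ is $r$-steady over $u$.

Lemma 9 now gives $\operatorname{nf}(w)=\tilde xz$ with $\tilde x\equiv x$ and $z\equiv Byc$. All four words are normal, so $\tilde x=x$ and $z=Byc$. Thus $w=\operatorname{nf}(w)$, a contradiction.

There are therefore finitely many obstructions. They and their normal forms can be found by a finite search using mixed insertion.

Each rule preserves the class and decreases the word in a well-order, so rewriting terminates. Every non-normal word contains an obstruction, so the irreducible words are exactly the normal words. Each class has exactly one of these. Hence the system is confluent and presents $\mathbf S_n$. ∎

## 5. Proof of Theorem B

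### A regular cross-section

Call $c_1\cdots c_m\in\Sigma^*$ a *stair word* if the heights weakly increase and each $c_j$ has row sequence $1,\dots,|c_j|$ over $c_1\cdots c_{j-1}$. Stair words are tame, and their prefixes are stair words. The number of rows is the height of the last column. By strictness of shapes, consecutive heights differ by at most one.

Each class contains exactly one stair word. Indeed, for shape $\lambda$ the heights must be the parts of the conjugate partition, in increasing order. This determines the recording tableau. It passes through the strict partitions $(\max\{\lambda_i-t,0\})_i$ for $t=\lambda_1,\dots,0$, adding the cells of each step from top to bottom. By (F1), exactly one word of the class has this recording tableau. By Lemma 1(a), it splits into columns as required.

Write $\operatorname{st}(w)$ for the stair word equivalent to $w$. Let $L\subseteq A^*$ be the set of words spelled by stair words.

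The *tail* $\tau(u)$ of a stair word $u$ is the suffix beginning with the last occurrence of $2n$ consecutive columns of equal height. If there is no such occurrence, put $\tau(u)=u$. A tail has at most $2n^2$ columns.

If the occurrence exists, it is the block $B$ of a cut $u=xBy$, and $\tau(u)=By$. Lemmas 4 and 5(b) then give the following two statements, which are trivial when $\tau(u)=u$.

- The words $\tau(u)$ and $u$ have the same number of rows.
- Let $c$ be at least as tall as the last column of $u$. Then $uc$ is a stair word if and only if $c$ has row sequence $1,\dots,|c|$ over $\tau(u)$.

Moreover, $\tau(uc)$ is determined by $\tau(u)$ and $c$. So the tails are the states of a finite automaton recognizing stair words. Hence $L$ is regular.

### Sweeps

Consider a nondeterministic transducer with a buffer of at most $K$ letters, empty at the start and at the end. It may read a letter into the right end of the buffer, replace the buffer by an equivalent word, or output the leftmost letter of the buffer. It defines a rational relation $T_K$ contained in $\equiv$.

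Suppose $w'$ arises from $w$ by successively replacing factors of at most $K$ letters by equivalent factors, and the right ends of these factors move weakly to the right. Then $(w,w')\in T_K$.

We show below that, for some $K$ depending only on $n$,
$$(au,\operatorname{st}(au))\in T_K\quad\text{and}\quad(\operatorname{st}(ua),ua)\in T_K\qquad(u\in L,\ a\in A).\tag{$**$}$$

This suffices. By $(**)$, for $u,v\in L$ we have $au\equiv v$ if and only if $(au,v)\in T_K$, and $ua\equiv v$ if and only if $(v,ua)\in T_K$. So both relations in Theorem B are rational. In both, $|v|=|u|+1$. A rational relation with bounded length difference is synchronously recognizable with padding on either side ([FS, Corollary 2.5]; see [CGM1, §2.2]).

### Left multiplication

Let $u=c_1\cdots c_m$ be a stair word, and put $v_j=\operatorname{st}(ac_1\cdots c_j)$. It suffices to show that $v_{j+1}$ arises from $v_jc_{j+1}$ by replacing a suffix of bounded length by an equivalent word.

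Put $\kappa=\lambda(v_j)$. If $\kappa_r-\kappa_{r+1}<4n$ for all $r$, then $v_j$ has fewer than $4n^2$ columns, and we replace the whole word. Otherwise take the largest $r$ with $\kappa_r-\kappa_{r+1}\ge4n$. Then $\kappa_{r+1}<4n^2$.

Put $\nu=\lambda(c_1\cdots c_j)$ and $k=|c_{j+1}|$. We have $\nu_r\ge4n-1$ and $\nu_{k+1}=0$, so $r\le k$. Suppose that, while $c_{j+1}$ is appended, the hole $\kappa/\nu$ moves down from a row $i\le r$. Lemma 3 then gives $\nu_i=k-i+1\le n$, which is false. By (L3), $c_{j+1}$ is therefore $r$-steady over $v_j$.

Apply Lemma 9 to $v_j=xBy$, the column $c_{j+1}$, and the tame word $v_{j+1}$. The prefixes $x$ and $\tilde x$ are equivalent stair words, so they are equal. The remaining suffix $Byc_{j+1}$ has at most $4n^2+3n$ columns and is replaced by an equivalent word, as required.

### Right multiplication

Let $u=c_1\cdots c_m$ be a stair word of shape $\lambda$, and suppose $a$ is recorded in row $i$ over $u$. Put $p=m-\lambda_i$. The columns of height at least $i$ are $c_{p+1},\dots,c_m$.

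For $p\le j\le m$, insert an extra $i$ into the row sequence of $u$, just after the part belonging to $c_1\cdots c_j$. The result describes a standard shifted tableau of shape $\lambda(ua)$, because either $i=1$ or $\lambda_{i-1}-\lambda_i\ge2$. Let $w_j\equiv ua$ be the word with this recording tableau. Then $w_m=ua$, and $w_p$ is spelled by $\operatorname{st}(ua)$.

We show that, for $p<j\le m$, the word $w_j$ arises from $w_{j-1}$ by replacing a bounded factor ending at position $|c_1\cdots c_j|+1$ by an equivalent one.

Put $k=|c_j|\ge i$. Write $w_j=xyz$ and $w_{j-1}=\tilde x\tilde y\tilde z$, where $Q(x)=Q(\tilde x)=Q(c_1\cdots c_{j-1})$, and $y$ and $\tilde y$ have the respective row sequences
$$(1,\dots,k,\ i)\qquad\text{and}\qquad(i,\ 1,\dots,k).\tag{$\dagger$}$$
In $w_j$, replace $xy$ by the equivalent word with recording tableau $Q(\tilde x\tilde y)$. The result is $w_{j-1}$, by (F1). Hence $z=\tilde z$ and $xy\equiv\tilde x\tilde y$.

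The words $x$ and $\tilde x$ are spelled by stair words with the same heights. Let $\ell$ be their number of rows, so that $\ell\le k\le\ell+1$. Delete their initial letters, one from each at a time, until only the tails remain. At every stage the two suffixes have the same shape, by (F3), and that shape has $\ell$ rows.

We claim that the row sequences of $y$ and $\tilde y$ over these suffixes keep the form $(\dagger)$, with a common value $i\le k$ that may decrease.

Consider one deletion. Let $\nu$ be the common shape before it, and $h$ the row of the hole. Row $h$ remains nonempty, so $\nu_h-\nu_{h+1}\ge2$. In the run $1,\dots,k$, row $h$ grows before row $h+1$. By (L2), in either sequence the hole leaves row $h$ if and only if $i=h+1$ and $\nu_h-\nu_{h+1}=2$. It then does so at the extra letter $i$.

The hole cannot move down a second time. In the first sequence no letters remain. In the second sequence there are two cases.

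- If $\nu_i>0$, rows $i$ and $i+1$ differ by at least $2$ after the extra letter. They continue to do so throughout the run $1,\dots,k$.
- If $\nu_i=0$, then $i=k=\ell+1$, and no letter is recorded in row $i+1$.

By (L3), the deletion either changes neither sequence, or replaces the extra $i$ by $i-1$ in both. This proves the claim.

Thus the corresponding suffixes of $xy$ and $\tilde x\tilde y$ have equal shapes at every stage. By (F4), the deleted letters agree and $\tau(x)y\equiv\tau(\tilde x)\tilde y$. These factors have at most $2n^3+n+1$ letters. This proves $(**)$ and Theorem B. ∎

## 6. Proof of Theorem C

(a) Serrano's relations 1, 4 and 8 together say that
$$e\,acb\equiv e\,cab\qquad\text{for } a\le b<c,\ e\le c.$$
Relations 2 and 7 say that
$$e\,bca\equiv e\,bac\qquad\text{for } a<b\le c,\ e\le b.$$
So every Knuth move is valid in $\mathbf S_n$ immediately after a letter $e\le2$.

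A word with at least $n-1$ rows is equivalent to its stair word. The last column of that word has height at least $n-1$, and so ends in a letter $\le2$. Hence every Knuth move is valid immediately after any word with at least $n-1$ rows. Every word with prefix $x$ has at least $n-1$ rows, which proves (a).

(b) Substitute words for the variables. Let $z,u,v$ be the values of $X_1\cdots X_k,U,V$, so that $u\sim v$. The relations depend only on the relative order of letters, so we may assume that the letters occurring in $z$ are exactly $1,\dots,q$, with $q\le n$. If $q\le1$, then $u=v$.

Otherwise, $z^{2n-1}$ contains $2n-q$ disjoint subsequences $q,q-1,\dots,1$. The $j$-th takes its successive letters from copies $j,\dots,j+q-1$ of $z$. Greene's theorem [Gr] says that the first $s$ columns of the RSK shape have total length equal to the largest size of a union of $s$ strictly decreasing subsequences. So the RSK shape $\mu$ of $z^{2n-1}$ has $\mu_q\ge2n-q\ge q$.

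By Lemma 5(a), $z^{2n-1}$ has $q$ rows. Part (a), in rank $q$, gives $z^{2n-1}u\equiv z^{2n-1}v$.

Finally, $\mathbf P_n$ satisfies a nontrivial identity by [JK, Theorem 3.1], and adding a common prefix keeps it nontrivial. ∎

## 7. How the shifted case differs

Write $z$ for the column $21$.

**Two-column rules never suffice.** The words $1121\equiv1211$ form one class. In any spelling of either by columns, two adjacent columns contain at most three letters. There are no relations between distinct words of $A^*$ of length at most three. So no complete system on $\Sigma$ has all left-hand sides of length at most two, in contrast with $\mathbf P_n$.

**The choice of order matters.** The order of [CGM1] compares the number of columns first, and then compares from the left, preferring taller columns. On $\{1,2\}$, Serrano's relations are exactly the Knuth relations preceded by one letter. Hence $au\equiv bv$ if and only if $a=b$ and $u\sim v$.

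Every word Knuth equivalent to $z^m$ begins with $2$, since otherwise it would contain the weakly increasing subsequence $12^m$. It follows that $2\cdot z^m$ is least in its class for that order. Clearly $z^m\cdot1$ is also least in its class. But $2\cdot z^m\cdot1\equiv z^{m+1}$. So that order has an obstruction $2\cdot z^m\cdot1$ for every $m\ge1$.

**The bound in Theorem A must grow with $n$.** For $n\ge3$,
$$(n\,1)\cdot1^{n-3}\cdot(n{-}1\,\cdots\,2\,1)\ \equiv\ 1^{n-2}\cdot(n\,\cdots\,2\,1).$$
Both sides insert to the tableau with rows $1^{n-1}n'$ and $2\,3'\cdots(n-1)'$. The right side is smaller, so the left side is not normal.

Deleting the last column of the left side leaves the least spelling of a word of one-row shape, and such a word is alone in its class. Deleting the first column leaves a word consisting of $1$'s followed by the tallest column its content allows. Both words are normal, so the left side is an obstruction with $n-1$ columns.

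The longest obstruction therefore has between $n-1$ and $4n^2$ columns. We have not determined its exact order of growth.
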